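\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\overline{K}_1}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Quantum and classical torsion]{Quantum Reidemeister torsion, classical torsion and the superpotential}
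\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Charette's quantum Reidemeister torsion is an invariant of every narrow monotone Lagrangian, with no condition on Oh's spectral sequence or on the characteristic, and we lift it to a Whitehead torsion. Whenever the trivial local system deforms to an acyclic one, we compute it as a limit of classical Reidemeister torsions divided by a power of the increment of the superpotential. We also show that it agrees with the torsion of the Floer complex, so that it is trivial for displaceable Lagrangians.
\end{abstract}

\maketitle

\section{Introduction and results}

The pearl complex of Biran and Cornea \cite{BC09} deforms the Morse complex of a closed monotone Lagrangian $L\subset(M,\omega)$ by holomorphic discs. It can be twisted by a representation $\varphi\colon H_2(M,L)\to\F^\times$, and $\varphi$ is called narrow if the result is acyclic. An acyclic complex with a preferred basis still has a torsion. Charette \cite{Ch15} introduced this \emph{quantum Reidemeister torsion}, whose definition involves a generic triple $\D=(f,\rho,J)$ made of a Morse function, a metric and an almost complex structure.

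The main theorem of \cite{Ch15} has two hypotheses: the page $E^2$ of Oh's spectral sequence \cite{Oh96} vanishes, and $\operatorname{char}\F$ does not divide the order of the torsion subgroup of $H_*(L;\Z)$. Under these, the torsion is independent of $\D$, equals the product of the torsions of $E^0$ and $E^1$, and is a rational function of open Gromov--Witten invariants. In \cite{Ch16}, Charette removed the first hypothesis for $3$-manifolds in characteristic different from two, and gave explicit formulas in that dimension. We know of no treatment of the general case.

In this paper we remove both hypotheses in all dimensions. We then show that, for a large class of Lagrangians, quantum torsion is determined by the classical Reidemeister torsion of $L$ and by the count of Maslov index two discs through a point.

\subsection{Main results}
Throughout, $M$ is closed or convex at infinity, and \textbf{$L$ is a closed, connected, monotone Lagrangian of dimension $n$, with a fixed orientation and spin structure.} Let $G$ be the image of $\pi_2(M,L)$ in $H_2(M,L;\Z)$. Only classes in $G$ occur in the pearl complex $\Ccal(\D)$, which we regard as a $\Z/2$-graded complex over $\Lambda=\Z[G]$. We write $\bar G$ for $G$ modulo torsion, and assume that $G$ is finitely generated whenever $\bar G$ appears.

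Rings are commutative and non-zero. A ring morphism $\varphi\colon\Lambda\to R$ is \emph{narrow} if $\Ccal^\varphi(\D)=\Ccal(\D)\otimes_\varphi R$ is acyclic. We put $\K(R)=K_1(R)/\pm1$, which is $\F^\times/\pm1$ for a field.

\begin{mainthm}\label{thm:inv}
Let $\varphi\colon\Lambda\to R$ be narrow.
\begin{enumerate}
\item[(a)] The complex $\Ccal^\varphi(\D)$ has a torsion $\tau(L,\varphi)\in\K(R)$, which is that of \cite{Ch15} when $R$ is a field. It does not depend on $\D$.
\end{enumerate}
Suppose now that $R=\F$ is a field, of any characteristic.
\begin{enumerate}
\item[(b)] Let $e_0=\Crit f$, and for $r\geq1$ let $e_r$ be any homogeneous basis of the page $E^r$ of Oh's spectral sequence. Then
$$\tau(L,\varphi)=\prod_{r\geq0}\tau(E^r,e_r,e_{r+1}).$$
\item[(c)] If $\varphi$ factors through $\bar G$, then $QH_{[0]}(L;\Z[\bar G])$ and $QH_{[1]}(L;\Z[\bar G])$ are torsion modules. Their orders have representatives $\delta_0,\delta_1\in\Z[\bar G]$, independent of $\varphi$ and $\F$, such that $\tau(L,\varphi)=\varphi(\delta_0)/\varphi(\delta_1)$.
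\item[(d)] If $n$ is even, then $\tau(L,\varphi)^2=1$ in $\K(\F)$. If moreover $\varphi$ factors through $\bar G$, then $\tau(L,\varphi)=1$.
\end{enumerate}
\end{mainthm}

Part (b) is the formula proposed in a remark of \cite[\S5]{Ch15}. When $E^2=0$ and $e_1$ is an integral basis, it reduces to the formula proved there. As in \cite{Ch15}, part (a) makes the torsion invariant under symplectomorphisms, and in particular under Hamiltonian isotopies.

To state the second result, let $n_A$ be the signed number of holomorphic discs in a class $A$ of Maslov index two whose boundary passes through a generic point of $L$. The \emph{superpotential} is
$$W(\varphi)=\sum_{\mu(A)=2}n_A\,\varphi(A).$$
It is zero if the minimal Maslov number $N_L$ is greater than two. Given a character $\psi$ of $H_1(L;\Z)$, write $\varphi\psi$ for $A\mapsto\varphi(A)\psi(\partial A)$. If $\psi$ takes values in a field $K$ and $H_*(L;K_\psi)=0$, let $\Delta_\psi(L)\in K^\times/\pm\psi(H_1(L))$ be the classical Reidemeister torsion. Our normalization is that of \S\ref{sec:def}, for which $\Delta_\psi(S^1)=\psi(t)-1$, with $t$ a generator.

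\begin{mainthm}\label{thm:formula}
Let $\Ocal$ be a local integral domain with maximal ideal $\m$, residue field $\F$ and fraction field $K$. Let $\varphi\colon G\to\Ocal^\times$ and $\psi\colon H_1(L;\Z)\to1+\m$ be homomorphisms, and assume that the reduction $\bar\varphi\colon G\to\F^\times$ is narrow. Put
$$w=W(\varphi\psi)-W(\varphi)\in\m.$$
\begin{enumerate}
\item[(a)] If $w\neq0$, then $H_*(L;K_\psi)=0$ and there is a unique integer $e$ such that $\Delta_\psi(L)\,w^{-e}$ is a unit of $\Ocal$. The residue of this unit is $\tau(L,\bar\varphi)$.
\item[(b)] If $w=0$ and $H_*(L;K_\psi)=0$, then $\Delta_\psi(L)$ is a unit of $\Ocal$, and its residue is $\tau(L,\bar\varphi)$.
\end{enumerate}
\end{mainthm}

The main case is the following. Let $\Pi$ be $H_1(L;\Z)$ modulo torsion, let $\Ocal$ be the local ring of $\F[\Pi]$ at the trivial character, and let $\psi$ be tautological. For $\varphi\colon G\to\F^\times$, the theorem then reads
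$$\tau(L,\varphi)=\lim_{\psi\to1}\frac{\Delta_\psi(L)}{\big(W(\varphi\psi)-W(\varphi)\big)^{e}},$$
with the denominator omitted when it vanishes identically. Thus discs of Maslov index greater than two do not affect the value of the torsion. The theorem applies to every narrow $\varphi$ for which
$$W_\varphi=\sum_{\mu(A)=2}n_A\,\varphi(A)\,[\partial A]\in\F[\Pi]$$
is non-constant, and to every narrow $\varphi$ if $L$ fibres over the circle. Characters $\psi$ of $p$-power order are also allowed, and give congruences modulo $p$.

In characteristic zero the exponent can be read from the Betti numbers. Put
$$\kappa(L)=\sum_k(-1)^{k+1}\,k\,b_k(L),$$
and let $\Delta(L)\in\Q(\Pi)^\times/\pm\Pi$ be the torsion of the tautological character, when it is defined.

\begin{cor}\label{cor:explicit}
Let $\operatorname{char}\F=0$ and let $\varphi\colon G\to\F^\times$ be such that $W_\varphi$ is non-constant. Then $\Delta(L)$ is defined. Write $\kappa=\kappa(L)$.
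\begin{enumerate}
\item[(a)] If $\kappa=0$ and $\varphi$ is narrow, then $\tau(L,\varphi)=\Delta(L)(1)$.
\item[(b)] If $\kappa\neq0$, then $W_\varphi=P(t)$ is a Laurent polynomial in a single primitive class $t\in\Pi$, which is determined up to inversion by $\Delta(L)$. The representation $\varphi$ is narrow if and only if $P'(1)\neq0$, and in that case
$$\tau(L,\varphi)=c(L)\,P'(1)^{-\kappa},\qquad c(L)=\frac{\Delta(L)}{(t-1)^\kappa}\bigg|_{1}\in\Q^\times/\pm1.$$
\end{enumerate}
\end{cor}

\subsection{The Floer complex and displaceable Lagrangians}
In connection with Fukaya's symplectic s-cobordism conjecture \cite{Fu97}, Charette asked in \cite[\S1.2, \S1.3]{Ch15} whether the pearl and Floer complexes have the same torsion, whether displaceable Lagrangians have trivial torsion, and whether the pearl boundary modules of a narrow Lagrangian are stably free. Let $CF(H,J)$ be the Floer complex over $\Lambda$ of the contractible Hamiltonian chords of $L$, based by a choice of one capping for each chord.

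\begin{mainthm}\label{thm:floer}
For all regular data, $CF(H,J)$ and $\Ccal(\D)$ are joined by a finite chain of simple homotopy equivalences and changes of cappings. In particular, for narrow $\varphi\colon\Lambda\to R$, their torsions agree in $K_1(R)/\pm\varphi(G)$.

If $L$ is displaceable, then there is a class $A_L\in G$ such that $\tau(L,\varphi)=\varphi(A_L)$ for every $\varphi$, and the boundary modules of $\Ccal(\D)$ are stably free.
\end{mainthm}

This answers the first two questions, and the third for displaceable $L$. We do not settle the third for non-displaceable $L$ when $G$ has torsion. Trivial torsion does not imply displaceability, see \S\ref{sec:converse}.

\subsection{Earlier work}
Simple homotopy invariance of Floer complexes was proved in settings without holomorphic discs by Sullivan \cite{Su02}, Su\'arez \cite{Sua14}, Abouzaid--Kragh \cite{AK18}, P\"oder Balkest\aa hl \cite{PB21} and Kim \cite{Ki25}. Our filtration argument adapts the idea of Abouzaid--Kragh to periodic complexes, with monotonicity providing the required nilpotence. Parts (b), (c) and (d) of Theorem \ref{thm:inv} are periodic counterparts of classical facts, for which see \cite{Fr92}, \cite{Tu01} and \cite{Mi62} respectively.

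That Maslov index two discs turn a twisted Floer complex into a matrix factorization goes back to Oh \cite{Oh95}; see Cho--Hong--Lau \cite{CHL}, and Konstantinov \cite[\S2.4]{Ko17} for the pearl complex modulo two. Damian \cite{Da12} used twisted complexes to restrict the topology of monotone Lagrangians. Matrix factorizations are due to Eisenbud \cite{Ei80}. The new step in Theorem \ref{thm:formula} is to compute the determinant of this factorization in two ways, one of which gives classical torsion and the other quantum torsion.

\section{The torsion of a periodic complex}

\subsection{Contractible complexes over a ring}\label{sec:def}
A \emph{based periodic complex} over $R$ is a free module $C=C_{[0]}\oplus C_{[1]}$ with finite bases of both summands and an odd endomorphism $d$ with $d^2=0$. We write $F_{[i]}$ for the restriction of a map $F$ to $C_{[i]}$. A \emph{contraction} is an odd map $h$ with $dh+hd=1$ and $h^2=0$. If $h$ satisfies only the first equation, then $hdh$ is a contraction. For any contraction we have $dhd=d$, $hdh=h$ and $(d+h)^2=1$.

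\begin{dfn}
The torsion of a contractible based periodic complex is the class $\tau(C)\in\K(R)$ of the matrix of $(d+h)_{[1]}\colon C_{[1]}\to C_{[0]}$.
\end{dfn}

This is the usual definition for bounded complexes \cite{Co73}. It does not require the boundary module $B=dC$ to be stably free. Indeed, let $h'$ be another contraction and put $u=dh+h'd$. Then
$$(d+h')u=d+h'dh=u(d+h).$$
The map $u$ is the identity on $B$ and induces the identity on $C/B$. Both modules are projective, so $u_{[0]}$ and $u_{[1]}$ are trivial in $K_1(R)$, and $\tau(C)$ does not depend on $h$.

Torsion commutes with change of rings. An isomorphism of complexes $g\colon C\to C'$ gives $\tau(C')=\tau(C)[g_{[0]}][g_{[1]}]^{-1}$. Over a field, if $b_{[i]}$ is a basis of $B_{[i]}$, then $d+h$ sends the basis $(hb_{[0]},b_{[1]})$ to $(b_{[0]},hb_{[1]})$, so we recover the definition of \cite[\S2.2]{Ch15}.

\begin{dfn}
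A chain map $F\colon C\to C'$ of based periodic complexes is \emph{simple} if its cone is contractible, has torsion $1$, and has free boundary modules.
\end{dfn}

A simple map is a homotopy equivalence, and it stays simple after a change of rings.

\begin{lem}\label{lem:simple}
If $F\colon C\to C'$ is simple and one of the two complexes is contractible, then so is the other and $\tau(C)=\tau(C')$. In that case the boundary modules of $C$ are stably free if and only if those of $C'$ are.
\end{lem}
\begin{proof}
Let $h'$ be a contraction of $C'$. The unitriangular matrix $\left(\begin{smallmatrix}1&h'F\\0&1\end{smallmatrix}\right)$ conjugates the cone differential $\left(\begin{smallmatrix}d'&F\\0&-d\end{smallmatrix}\right)$ to $d'\oplus(-d)$. Hence $1=\tau(\Cone F)=\tau(C')\tau(C)^{-1}$, and $B_{[i]}(C')\oplus B_{[i+1]}(C)$ is free for $i=0,1$.
\end{proof}

\subsection{Matrix factorizations}
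The following elementary form of homological perturbation underlies all three theorems.

\begin{lem}\label{lem:conj}
Let $(C,\partial)$ be a periodic complex with contraction $h$, and let $D$ be an odd endomorphism with $D^2=w\in R$. Then $g=1+(D-\partial)h$ satisfies
$$Dg=g(\partial+wh).$$
\end{lem}
\begin{proof}
We have $g=Dh+h\partial$. Using $\partial^2=h^2=0$ and $h\partial h=h$, both sides equal $wh+Dh\partial$.
\end{proof}

Suppose that $R$ is a field or a local ring and that $g$ is invertible. In the splitting $C_{[1]}=\partial C_{[0]}\oplus hC_{[0]}$ we have $(\partial+wh)_{[1]}=(\partial+h)_{[1]}\circ(w\oplus1)$. Therefore
\begin{equation}\label{eq:det}
\det D_{[1]}=\pm\frac{\det g_{[0]}}{\det g_{[1]}}\;w^{\rk\partial_{[0]}}\;\tau(C,\partial).
\end{equation}

\begin{prop}\label{prop:mf}
Let $\Ocal,\m,\F,K$ be as in Theorem \ref{thm:formula}. Let $C$ be a free $\Z$-graded $\Ocal$-module with a finite homogeneous basis. Let $D=D_M+D_+$, where $D_M$ has degree $-1$ and $D_+$ is a sum of maps of positive odd degrees. Assume that $D^2=w\in\m$ and that the reduction $(\bar C,\bar D)$ modulo $\m$ is acyclic. Write $C_K=C\otimes K$.
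\begin{enumerate}
\item[(a)] If $w\neq0$, then $(C_K,D_M)$ is an acyclic complex, and $\tau(C_K,D_M)w^{-e}$ is a unit with residue $\tau(\bar C,\bar D)$, where
\begin{equation}\label{eq:e}
e=\rk_\F\bar D_{[0]}-\rk_K(D_M)_{[0]}.
\end{equation}
\item[(b)] If $w=0$ and $(C_K,D_M)$ is acyclic, then $\tau(C_K,D_M)$ is a unit with residue $\tau(\bar C,\bar D)$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Lemma \ref{lem:conj} twice. First choose a basis of $\bar C$ of the form $\{\bar x_j,\bar D\bar x_j\}$, with vectors of pure parity, and lift it to a basis $\{x_j,y_j\}$ of $C$. Define $\partial x_j=y_j$, $hy_j=x_j$ and $\partial y_j=hx_j=0$. Then $\partial\equiv D$ and $g\equiv1$ modulo $\m$, so $g$ is invertible. Also $\tau(C,\partial)$ is a unit with residue $\tau(\bar C,\bar D)$. If $w\neq0$, formula \eqref{eq:det} gives
$$\det D_{[1]}=u\,w^{\rk\bar D_{[0]}},\qquad u\in\Ocal^\times,\quad\bar u=\pm\tau(\bar C,\bar D).$$
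If $w=0$, then $(C,D)\cong(C,\partial)$ is contractible, and $\tau(C,D)$ is a unit with residue $\tau(\bar C,\bar D)$.

Now work over $K$. The components of $D^2=w$ in degrees $-2$ and $0$ are $D_M^2=0$ and $D_MD'+D'D_M=w$, where $D'$ is the degree one part of $D$. Thus $(C_K,D_M)$ is acyclic if $w\neq0$. In both cases it therefore has a contraction $h$ of degree $+1$. Take $\partial=D_M$. Then $g-1=D_+h$ strictly raises the degree, so $\det g_{[i]}=1$. If $w\neq0$, formula \eqref{eq:det} gives
$$\det D_{[1]}=\pm\,w^{\rk(D_M)_{[0]}}\,\tau(C_K,D_M).$$
If $w=0$, we get $\tau(C_K,D)=\tau(C_K,D_M)$. Comparing the two computations proves (a) and (b).
\end{proof}

\subsection{Filtered complexes}\label{sec:filtered}
Monotonicity means that $\omega=\eta\mu$ on $G$ for some $\eta>0$. The Maslov index $\mu$ is even because $L$ is oriented.

Consider free $\Lambda$-modules with a finite basis, in which each basis element $x$ has a degree $|x|\in\Z$ and a \emph{level} $a(x)\in\R$. Put $|Ax|=|x|-\mu(A)$. A \emph{term} of a linear map $F$ is a triple $(x,A,y)$ such that $Ay$ has a non-zero coefficient in $Fx$. Its \emph{energy} is
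$$a(x)-a(y)+\omega(A).$$
We call $F$ \emph{admissible} if all its terms have non-negative energy and those of zero energy have $A=0$. The terms of zero energy then form an integer matrix $F^0$, the \emph{leading part} of $F$. Energies add under composition. Hence sums and composites of admissible maps are admissible, and taking leading parts respects both operations. A \emph{filtered complex} is such a module with an admissible differential of degree $-1$. Reducing degrees modulo two makes it a based periodic complex.

\begin{prop}\label{prop:filtered}
Let $F\colon C\to C'$ be an admissible chain map of degree zero between filtered complexes. If $F^0$ is a quasi-isomorphism over $\Z$, then $F$ is simple.
\end{prop}
\begin{proof}
The cone of $F$ is a filtered complex; call its differential $D$. Its leading part $\Cone F^0$ is a bounded acyclic complex of free abelian groups, and it is a direct sum over the levels. It therefore has a contraction $h$ of degree $+1$ which preserves levels. By Lemma \ref{lem:conj}, the map $g=1+(D-D^0)h$ satisfies $Dg=gD^0$.

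The map $g-1$ has degree zero and all its terms have positive energy. Put $\ell(x)=\eta|x|-a(x)$. A term $(x,A,y)$ of a degree zero map has $\mu(A)=|y|-|x|$, so its energy is $\ell(y)-\ell(x)$. Thus $g$ is unitriangular when the basis is ordered by $\ell$. It identifies $\Cone F$ with $\Lambda\otimes\Cone F^0$ without changing the torsion. The latter complex is contractible, has free boundary modules, and has torsion in the image of $K_1(\Z)=\{\pm1\}$.
\end{proof}

\section{The pearl complex and the invariance of its torsion}

\subsection{Setting}
We use the following facts from \cite{BC07,BC09}, with the orientations of \cite[Appendix A]{BC12}. They are also recalled in \cite[\S3]{Ch15}.
\begin{itemize}
\item[(P1)] The module $\Ccal(\D)$ is free on $\Crit f$, graded by the Morse index. Its differential counts with signs the rigid pearls from $x$ to $y$ in the class $A$, where $|x|-|y|+\mu(A)=1$. We have $d=d_0+d_1+\cdots$, where $d_0$ is the Morse differential and $d_i$ counts pearls of Maslov index $iN_L$.
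\item[(P2)] For generic $\D,\D'$ there is a comparison chain map $\Ccal(\D)\to\Ccal(\D')$ of degree zero.
\item[(P3)] For generic data there is a product $\circ\colon\Ccal(\D)\otimes\Ccal(\D')\to\Ccal(\D'')$ of degree $-n$ with $d(x\circ y)=dx\circ y+(-1)^{n-|x|}x\circ dy$. One may take $\D''=\D'$ and $f$ with a single maximum. This maximum is then a cycle and a left unit at the chain level.
\end{itemize}
In all three operations, a configuration containing a non-constant disc has $\omega(A)>0$. The other configurations have $A=0$ and define the Morse differential, the Morse comparison map and the intersection product respectively.

\subsection{Invariance}
\begin{proof}[Proof of Theorem \ref{thm:inv}(a)]
Give every critical point the level zero. Then pearl complexes are filtered, and the comparison map is admissible. Its leading part is the Morse comparison map, a quasi-isomorphism over $\Z$. By Proposition \ref{prop:filtered}, the comparison map is simple.

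If $\varphi$ is narrow, then $\Ccal^\varphi(\D')$ is contractible for every $\D'$, by the argument of \cite[\S3.6]{Ch15}: the unit in (P3) is a boundary $d\sigma$, and $h=\sigma\circ(\cdot)$ satisfies $dh+hd=1$. So the torsion is defined, and Lemma \ref{lem:simple} shows that it is independent of the data.
\end{proof}

\subsection{Oh's spectral sequence}\label{sec:ss}
Let $\varphi$ be narrow over a field $\F$. Oh's spectral sequence is that of the $t$-adic filtration on $\Ccal^\varphi\otimes\F[t]$, with differential $d_t=\sum t^id_i$ and $|t|=-N_L$. Dividing out the periodicity in $t$, its pages $E^r$ are finite-dimensional spaces graded by the Morse index. The differential $d^r$ has degree $rN_L-1$, and $E^0$ is the Morse complex.

Choose bases $b_{[i]}$ of the even and odd boundaries of $d^r$, preimages $\tilde b_{[i]}$ of these, and cycles $\tilde e_{r+1}$ representing $e_{r+1}$. Milnor's torsion \cite{Mi66} of the page is
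$$\tau(E^r,e_r,e_{r+1})=\frac{\det\big(b_{[0]},\tilde e_{r+1,[0]},\tilde b_{[1]}\,/\,e_{r,[0]}\big)}{\det\big(b_{[1]},\tilde e_{r+1,[1]},\tilde b_{[0]}\,/\,e_{r,[1]}\big)}\in\K(\F).$$

\begin{proof}[Proof of Theorem \ref{thm:inv}(b)]
For $r\geq1$, changing $e_r$ multiplies the factors of index $r-1$ and $r$ by inverse scalars. Changing $e_0$ multiplies the factor of index $0$ and the torsion of $\Ccal^\varphi$ by the same scalar. It is thus enough to prove the formula for one choice of homogeneous bases $e_0,e_1,\dots$.

The complex $\Ccal^\varphi\otimes\F[t]$ is graded and free, and it becomes acyclic when $t$ is inverted. By the graded Smith normal form, it has a homogeneous basis $\{x_j,y_j\}$ with $d_tx_j=t^{r_j}y_j$. Let $e_0$ consist of the values of these vectors at $t=0$. The classes of the $x_j,y_j$ with $r_j\geq r$ form a basis $e_r$ of $E^r$, and $d^r$ sends $x_j$ to $y_j$ if $r_j=r$ and kills the other basis vectors. Every factor on the right side is therefore $1$.

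The values of $x_j,y_j$ at $t=1$ form a basis in which $\Ccal^\varphi$ has torsion $1$. By homogeneity, they differ from the vectors of $e_0$ by terms of higher Morse index. The change of basis is unitriangular, so the left side is also $1$.
\end{proof}

The same normal form shows that
\begin{equation}\label{eq:ranks}
\rk d_{[i]}=\sum_r\rk d^r_{[i]},\qquad i=0,1.
\end{equation}

\subsection{Orders and duality}
The ring $S=\Z[\bar G]$ is a Noetherian unique factorization domain with units $\pm\bar G$. The \emph{order} of a finitely generated torsion module $N$ is $\prod_pp^{\operatorname{length}N_{(p)}}$, the product running over the primes of $S$ up to units.

\begin{proof}[Proof of Theorem \ref{thm:inv}(c)]
Let $\mathfrak q\subset S$ be the kernel of $\varphi$. Over $S_{\mathfrak q}$, the pearl complex is acyclic modulo the maximal ideal. Lift a contraction to a map $h$. The chain map $dh+hd$ is then invertible, so the complex is contractible over $S_{\mathfrak q}$. It follows that the modules $QH_{[i]}(L;S)$ are torsion and that no prime factor of their orders lies in $\mathfrak q$. Moreover, the torsion $\tau_0$ over the fraction field of $S$ lies in $S_{\mathfrak q}^\times$ and specializes to $\tau(L,\varphi)$.

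Over the discrete valuation ring $S_{(p)}$, the complex is a direct sum of complexes $S_{(p)}\xrightarrow{\,s\,}S_{(p)}$. If such a summand goes from odd to even degree, it has torsion $s$ and even homology $S_{(p)}/s$. Otherwise it has torsion $s^{-1}$ and odd homology $S_{(p)}/s$. Hence $\tau_0$ and $\delta_0/\delta_1$ have the same valuation at every prime. They differ by a unit of $S$, which we absorb in $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}(d)]
In (P3), take $f''$ with a single minimum $m$, and let $\beta(x,y)$ be the coefficient of $m$ in $x\circ y$. The point $m$ occurs in no boundary: this is clear for $d_0$, and the other $d_i$ raise the index. Therefore $x\mapsto\beta(x,\cdot)$ is a chain map $\Ccal(\D)\to\Ccal(\D')^\vee$. Here the dual basis vector $y^\vee$ has degree $n-|y|$, and the differential is the transpose of $d$ up to a sign depending on the parity.

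This map has degree zero and is admissible. Its leading part induces Poincar\'e duality over $\Z$, so the map is simple. For even $n$, dualizing preserves parities, and the torsion of the dual is $\pm\det(d+h)_{[0]}=\pm\tau(L,\varphi)^{-1}$. Thus $\tau(L,\varphi)^2=1$ in $\K(\F)$.

If $\varphi$ factors through $\bar G$, apply this to $\tau_0\in\Q(\bar G)$. We get $\tau_0^2=\pm1$, and hence $\tau_0=\pm1$.
\end{proof}

\section{Quantum torsion and classical torsion}

\subsection{The pearl complex twisted by a local system}
Fix paths from a base point of $L$ to the critical points of $f$. A pearl $\mathbf u$ from $x$ to $y$ determines a path in $L$: follow the gradient segments, and along each disc follow the boundary counterclockwise from the entry point $-1$ to the exit point $1$. Closing up this path gives a class $\gamma(\mathbf u)\in H_1(L;\Z)$. For $\varphi,\psi$ as in Theorem \ref{thm:formula}, define an endomorphism of $\Ocal\langle\Crit f\rangle$ by
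$$Dx=\sum_y\sum_{\mathbf u}\operatorname{sign}(\mathbf u)\,\varphi([\mathbf u])\,\psi(\gamma(\mathbf u))\,y,$$
where $\mathbf u$ runs over the rigid pearls from $x$ to $y$. Modulo $\m$, this is the differential of $\Ccal^{\bar\varphi}(\D)$. Its part $D_M$ of degree $-1$ is the Morse differential with local coefficients $\psi$. When $D_M$ is acyclic over $K$, its torsion is $\Delta_\psi(L)$, see \cite[\S9]{Mi66}. The other components of $D$ have positive odd degrees.

For $\mu(A)=2$, let $\mathcal M_1(A)$ be the $n$-manifold of discs in the class $A$ with one boundary marked point, and let $ev\colon\mathcal M_1(A)\to L$ be the evaluation map. We choose $\D$ so that each critical point $x$ is a regular value of every such map and lies on no holomorphic sphere of Chern number one. Both conditions are generic. Then $ev^{-1}(x)$ is finite, with signed count $n_A$.

The next lemma is the signed, rank one version of the obstruction formula in \cite[\S2.4]{Ko17}. We state it in a form which does not depend on orientation conventions.

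\begin{lem}\label{lem:curv}
There are signs $\epsilon(x)=\pm1$ such that $D^2x=\epsilon(x)\,w\,x$ for all $x\in\Crit f$.
\end{lem}
\begin{proof}
We follow the proof of $d^2=0$ in \cite{BC07,BC12}, keeping track of the weight $\varphi([\mathbf u])\psi(\gamma(\mathbf u))$. The coefficient of $z$ in $D^2x$ counts the broken pearls among the ends of the one-dimensional spaces $\mathcal P(x,z,A)$ of pearls. The weight is constant on each component and multiplicative under breaking.

Ends also occur when a gradient segment between two discs shrinks to a point, and when a disc splits into two discs, one carrying the entry point and the other the exit point. These two kinds of ends are matched in pairs with opposite signs. Matched ends have the same limiting path in $L$, so they have the same weight and still cancel.

Any other degeneration has a bubble off the main chain. Deleting the bubble leaves a pearl of virtual dimension at most $-1$. The transversality results of \cite{BC07} exclude this, unless the remaining pearl is constant. In that case $z=x$ and $\mu(A)=2$.

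The space $\mathcal P(x,x,A)$ then consists of single discs $u$ with $u(-1)\in W^u(x)$ and $u(1)\in W^s(x)$. Its remaining ends occur when the two marked points collide, necessarily at $W^u(x)\cap W^s(x)=\{x\}$. The space of discs with two marked points is $\mathcal M_1(A)\times(0,1)$, where the last coordinate is the position of the exit point on the boundary circle cut at the entry point. The double evaluation map extends smoothly to $\mathcal M_1(A)\times[0,1]$, and equals $(ev,ev)$ on both faces. Since $x$ is a regular value of $ev$ and $W^u(x)$ is transverse to $W^s(x)$, each point of $ev^{-1}(x)$ gives exactly one end on each face.

The two faces have opposite orientations. On a given face, the fibre product orientation gives each end the local degree of $ev$, multiplied by a sign which depends only on $x$ and on the conventions. On one face the arc from the entry point to the exit point is constant, and on the other it is the whole boundary. These ends thus contribute $\pm n_A\varphi(A)(\psi(\partial A)-1)$, with a sign independent of $A$. Summing over $A$ gives $\pm w$.
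\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
If $w=0$, then $D^2=0$, and (b) follows from Proposition \ref{prop:mf}(b).

Suppose that $w\neq0$, and regard $\epsilon$ as a diagonal matrix. The map $D$ commutes with $D^2=\epsilon w$. Since $\Ocal$ is a domain, $D$ preserves the submodules $C_+$ and $C_-$ spanned by the critical points with $\epsilon(x)=1$ and $\epsilon(x)=-1$. On $C_\pm$ we have $D^2=\pm w$, and the reduction modulo $\m$ is acyclic. Apply Proposition \ref{prop:mf}(a) to both summands and multiply the results. This gives (a), with $e$ given by \eqref{eq:e}. The integer $e$ is unique because $w$ is a non-zero element of $\m$. Finally, the indeterminacy $\psi(H_1(L))$ of $\Delta_\psi(L)$ lies in $1+\m$, so it does not affect the residue. \qed

\subsection{Proof of Corollary \ref{cor:explicit}}
We may assume that $\F$ is algebraically closed. Let $T=\Hom(\Pi,\F^\times)$, let $\Ocal$ be its local ring at $1$, and let $\psi$ be tautological. For $z\in T$, the increment of the superpotential at the representation $\varphi z$ is
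$$w_z=W_\varphi(z\,\cdot)-W_\varphi(z)\neq0.$$
Let $U\subset T$ be the set of $z$ such that $\varphi z$ is narrow.

\smallskip
\noindent\textit{Step 1: The exponent is constant on $U$.}
The differential $d^1\colon H_{n-1}(L;\F)\to H_n(L;\F)$ for $\varphi z$ is, up to sign, the differential of $W_\varphi$ at $z$, see \cite[\S3.3]{BC12}. If $z$ is not a critical point, then $[L]$ is a $d^1$-boundary, and the Leibniz rule gives $E^2=0$. So $U$ contains the non-critical points of $W_\varphi$, which are dense in characteristic zero. In particular $\Delta(L)$ is defined, by Theorem \ref{thm:formula}(a).

The ranks of $d_{[0]}$ and $d_{[1]}$ are lower semicontinuous on the irreducible variety $T$. Their sum takes its largest possible value exactly on $U$. Hence both are constant on $U$, and so is the exponent \eqref{eq:e}.

\smallskip
\noindent\textit{Step 2: The exponent is $\kappa$.}
For a graded vector space $V$ with differential $\partial$, put $\kappa(V)=\sum(-1)^{k+1}k\dim V_k$ and $\nu(\partial)=\rk\partial_{[0]}-\rk\partial_{[1]}$. If $\partial$ has degree $\pm1$, then splitting $V$ into elementary complexes gives $\kappa(V)-\kappa(H(V))=\pm\nu(\partial)$.

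Take $z$ non-critical. Since $N_L=2$ and $E^2=0$, we get
$$\nu(D_M)=-\kappa(E^0),\qquad\nu(d^0)=\kappa-\kappa(E^0),\qquad\nu(d^1)=\kappa.$$
The differentials $d$ and $D_M$ are both acyclic, so they have the same total rank. By \eqref{eq:e} and \eqref{eq:ranks}, $2e=\nu(d)-\nu(D_M)=2\kappa$. Therefore
\begin{equation}\label{eq:unit}
\Delta(L)\,w_z^{-\kappa}\in\Ocal^\times\quad\text{and}\quad\big(\Delta(L)\,w_z^{-\kappa}\big)(1)=\tau(L,\varphi z)\qquad\text{for all }z\in U.
\end{equation}
This proves (a).

\smallskip
\noindent\textit{Step 3: The case $\kappa\neq0$.}
If $z$ is non-critical, then $w_z$ is a prime element of the regular local ring $\Ocal$. By \eqref{eq:unit} and unique factorization, all the $w_z$ with $z\in U$ generate the same prime ideal. Hence every $z\in U$ is non-critical. Moreover, all these $w_z$ vanish on one irreducible hypersurface $Z\ni1$, which is the only component of the divisor of $\Delta(L)$ through $1$.

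Thus $W_\varphi(zy)=W_\varphi(z)$ for all $y\in Z$ and $z\in U$, and so for all $z\in T$. By linear independence of characters, every monomial of $W_\varphi$ equals $1$ on $Z$. Write a non-constant monomial as $t^m$ with $t$ primitive. Since $Z$ is irreducible and contains $1$, we have $Z=\{t=1\}$. Every monomial of $W_\varphi$ is then a power of $t$, so $W_\varphi=P(t)$.

We have shown that $1\in U$ if and only if $P'(1)\neq0$. The formula in (b) is \eqref{eq:unit} for $z=1$, since $w_1=P(t)-P(1)$. \qed

\section{The torsion of the Floer complex}

\subsection{Setting}
We use the Floer complex, the continuation maps and the PSS maps over $\Lambda$, as constructed in \cite{BC07,BC09} and, with signs, in \cite{Za15}. Continuation maps and PSS maps have degree zero. They come in pairs $F,F'$, going in opposite directions, with chain homotopies from $F'F$ and $FF'$ to the identities.

All these maps count configurations made of gradient segments, holomorphic discs and at most two \emph{strips}. By a strip we mean a finite energy solution $u\colon\R\times[0,1]\to M$, with boundary on $L$, of Floer's equation for data $(H^s,J^s)$ which may depend on $s\in\R$. These data interpolate, by means of cut-off functions, between the data at the two ends of $F$, where the pearl complex corresponds to $H=0$. If $M$ is not closed, the Hamiltonians are supported in a fixed compact set, and the almost complex structures are fixed and convex outside it. All strips then stay in a compact set.

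\subsection{Nearby data}
We call $(H^0,J^0)$ a \emph{model} in either of the following cases.
\begin{itemize}
\item[(I)] The Hamiltonian $H^0$ has finitely many contractible chords, possibly degenerate.
\item[(II)] We have $H^0=0$, and $J^0$ is the almost complex structure of $\D$.
\end{itemize}

\begin{lem}\label{lem:nearby}
Every model has a $C^\infty$-neighbourhood $\mathcal U$ with the following property, for suitable cappings. In case (I), any two regular data in $\mathcal U$ are related by a simple continuation map. In case (II), any regular datum in $\mathcal U$ is related to $\D$ by a simple PSS map.
\end{lem}
\begin{proof}
\textit{Step 1: Levels.}
In case (I), fix cappings of the contractible chords $z_1,\dots,z_m$ of $H^0$. For $\mathcal U$ small, a contractible chord $x$ of a Hamiltonian in $\mathcal U$ is close to exactly one $z_i$. Cap $x$ by the capping of $z_i$ followed by a thin strip, and let $a(x)$ be the $H^0$-action of the capped chord $z_i$. In case (II), every chord is short. Cap it inside a tubular neighbourhood of $L$, and give all chords and critical points the level zero.

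In both cases, the action of $x$ tends to $a(x)$ as $\mathcal U$ shrinks. The numbers $a(x)-a(y)+\omega(A)$ lie in a finite union of cosets of the discrete group $\omega(G)$, and this union does not depend on $\mathcal U$. So the non-zero ones are bounded away from zero.

\smallskip
\noindent\textit{Step 2: Strips of small energy.}
We choose all interpolating data close to the model, uniformly in $s$ and in the gluing parameters, and with $\int\max|\partial_sH^s|\,ds$ small. This is possible when $\mathcal U$ is small.

Fix a $C^0$-neighbourhood $\mathcal N$ of the set of contractible chords of $H^0$. We claim that if the data are close enough to the model and a strip $u$ has small enough energy, then $u(s,\cdot)\in\mathcal N$ for all $s$. Otherwise we find strips $u_k$ whose data converge to the model and whose energy tends to zero, with $u_k(0,\cdot)\notin\mathcal N$ after a translation. No bubble can form, so a subsequence converges on compact sets to a solution of zero energy for the model. Such a solution is a chord of $H^0$, which is a contradiction.

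\smallskip
\noindent\textit{Step 3: Admissibility.}
Consider a configuration contributing a term $(x,A,y)$ to a differential, to $F$ or $F'$, or to one of the homotopies. By the usual energy identity, the sum of the areas of its discs and the energies of its strips equals $a(x)-a(y)+\omega(A)$, up to an error which tends to zero as $\mathcal U$ shrinks. By Step 1, the number $a(x)-a(y)+\omega(A)$ is therefore non-negative once $\mathcal U$ is small.

Suppose that it is zero. Non-constant discs have area at least $2\eta$, so there are none, and Step 2 applies to the strips. In case (I), the paths $u(s,\cdot)$ all stay close to a single $z_i$. In case (II), the whole configuration stays in the tubular neighbourhood of $L$. By our choice of cappings, $A=0$ in both cases. Thus all the maps are admissible.

Taking leading parts in the two homotopy identities shows that $F^0$ is a homotopy equivalence over $\Z$. By Proposition \ref{prop:filtered}, $F$ is simple.
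\end{proof}

\subsection{Proof of Theorem \ref{thm:floer}}
By case (II) of Lemma \ref{lem:nearby}, $\Ccal(\D)$ is related by a simple map to $CF(H',J')$ for some regular datum $(H',J')$. Join this datum to $(H,J)$ by a generic path. Along such a path, chords degenerate only through isolated births and deaths, see \cite{Fl88,Su02}. Every point of the path is therefore a model of type (I).

Cover the path by finitely many of the open sets $\mathcal U$ of Lemma \ref{lem:nearby}, with consecutive ones overlapping, and choose a regular datum in each overlap. This gives the required chain. A change of cappings is a diagonal change of basis with entries in $\pm G$, so the statement on torsions follows from Lemma \ref{lem:simple}.

If $L$ is displaceable, take $H$ without chords. Then $CF(H,J)=0$. By Lemma \ref{lem:simple}, $\Ccal(\D)$ is contractible over $\Lambda$, its boundary modules are stably free, and its torsion in $\K(\Lambda)$ is the class of some $A_L\in G$. A change of rings gives $\tau(L,\varphi)=\varphi(A_L)$. \qed

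\section{Examples}

\subsection{Lagrangians which fibre over the circle}
Let $L$ be the mapping torus of a diffeomorphism $g$ of $V$. Take $\Ocal=\F[t]_{(t-1)}$ and let $\psi$ be induced by the fibration. Then $H_*(L;K_\psi)=0$ and, for a suitable orientation of the base,
$$\Delta_\psi(L)=\prod_k\det\big(t-g_*\,|\,H_k(V;\F)\big)^{(-1)^k}.$$
Theorem \ref{thm:formula} thus computes $\tau(L,\varphi)$ from $g_*$ and $W$, for every narrow $\varphi$ and in every characteristic.

For $L=S^1\times V$ we have $\Delta(L)=(t-1)^{\chi(V)}$, where $t$ is the class of the circle, and $\kappa(L)=\chi(V)$. If $\chi(V)=0$, then $\tau(L,\varphi)=1$ for every narrow $\varphi$.

Suppose that $\chi(V)\neq0$, that $\operatorname{char}\F=0$ and that $\varphi$ is narrow. Since $\Delta(L)$ is not a unit at $1$, Theorem \ref{thm:formula}(b) forces $W_\varphi$ to be non-constant. By Corollary \ref{cor:explicit},
$$W_\varphi=P(t),\qquad P'(1)\neq0,\qquad\tau(L,\varphi)=P'(1)^{-\chi(V)}.$$
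The last formula is that of \cite[Theorem 2]{Ch15} for $S^1\times V$. The condition $P'(1)\neq0$ is assumption $(\star)$ of that theorem, which is therefore automatic here.

Suppose in addition that $L$ is displaceable and that $G$ is free abelian of finite rank. Take $\F=\Q(G)$ and $\varphi$ tautological. For each class with $n_A\neq0$, write $[\partial A]=t^{m_A}$, so that $P'(1)=\sum n_Am_AA$. By Theorem \ref{thm:floer}, a non-zero power of this element lies in $\pm G$, and so the element itself does. Hence exactly one class $A$ has both $n_A\neq0$ and $m_A\neq0$, and for this class $|n_A|=|m_A|=1$.

\subsection{Three-manifolds}
For $n=3$ we have $\kappa(L)=3-b_1(L)$. Corollary \ref{cor:explicit} then gives the exponent $b_1-3$ found in \cite[Theorem 1]{Ch16} for odd $b_1$.

Let $b_1\geq2$ be even and let $\varphi$ be a narrow complex character of $\Pi$. Charette shows that $W_\varphi$ is constant, and expresses $\tau(L,\varphi)^{b_1}$ through two matrices $A_\varphi$ and $Q_\varphi$, which count discs with two and three marked points. If the Alexander polynomial $\operatorname{Al}(L)$ is non-zero, then $\Delta(L)=\operatorname{Al}(L)^{-1}$, see \cite{Tu01}. Theorem \ref{thm:formula}(b) shows that $\operatorname{Al}(L)(1)\neq0$ and that $\tau(L,\varphi)=\operatorname{Al}(L)(1)^{-1}$. Combined with Charette's formula, this gives a relation between the disc counts whose right side is purely topological:
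$$\frac{(\det A_\varphi)^{b_1-1}}{\det Q_\varphi}=\pm\left(\frac{|\tor H_1(L;\Z)|}{\operatorname{Al}(L)(1)}\right)^{b_1}.$$

\subsection{A narrow Lagrangian with non-zero second page}
The Chiang Lagrangian $L_0\subset\C P^3$ is a rational homology sphere with $N_{L_0}=2$. Evans and Lekili \cite{EL15} showed that its integral Floer cohomology is $\Z/5$ in even degree and zero in odd degree. Let $L$ be the monotone product of $L_0$ with the antidiagonal sphere in $S^2\times S^2$. Then $G\cong\Z^2$, and the K\"unneth formula gives $QH_{[1]}(L;\Lambda)\cong(\Lambda/5)^2$ and $QH_{[0]}(L;\Lambda)=0$.

Every representation in characteristic different from five is therefore narrow. By Theorem \ref{thm:inv}(c), there is a fixed class $A\in G$ with $\tau(L,\varphi)=\varphi(A)/25$. In characteristic zero, $H_{n-1}(L;\F)=0$, so $[L]$ survives to $E^2$. As $n=5$, this example is covered by neither \cite{Ch15} nor \cite{Ch16}.

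\subsection{Trivial torsion without displaceability}\label{sec:converse}
The converse of the last part of Theorem \ref{thm:floer}, also raised in \cite[\S1.3]{Ch15}, fails for an elementary reason. Let $L$ be a circle in a two-torus, bounding a disc $A$ of more than half the total area. Then $G$ is generated by $A$, and $L$ is monotone. For a perfect Morse function, the pearl differential sends the minimum to $\pm A$ times the maximum. So $L$ is narrow over $\Lambda$, with Whitehead torsion $A^{-1}$, which is trivial modulo $\pm G$.

Every Hamiltonian image of $L$ bounds a disc of the same area as $A$. If it were disjoint from $L$, the two discs would be disjoint or strictly nested. Both cases are excluded by their areas, so $L$ is not displaceable.

\end{document}
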